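\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\AMlog}{\mathrm{AM}[\log]}
\newcommand{\cT}{\mathcal{T}}

\title{Adaptive Manipulation of Knockout Tournaments Is as Hard as Interactive Proofs, Even with Three Elo Ratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
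\maketitle

\begin{abstract}
A coalition in a knockout tournament can help a favorite player by throwing games, and it can choose these games as the results come in. Chaudhary, Molter, and Zehavi showed that computing the best achievable winning probability is hard. Their proofs use cycles of certain wins and concern the exact optimum. We ask whether manipulation stays hard when probabilities come from ratings, as in the Bradley--Terry (Elo) model, and a nearly optimal strategy is good enough.

We show that it does, and we determine the complexity. For any three fixed ratings, approximating the optimum to an inverse-polynomial error is complete for $\AMlog$, the class of promise problems that have public-coin interactive proofs with logarithmically many rounds. With two ratings, a greedy strategy is optimal. The hardness is due to adaptivity: for any fixed set of ratings, the non-adaptive problem has a fully polynomial approximation scheme. With $O(\log n)$ ratings, it is $\AMlog$-complete even to distinguish an optimum of at least $1-\varepsilon$ from one of at most $\varepsilon$. For imbalanced tournament trees, this task is PSPACE-complete.
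\end{abstract}

\section{Introduction}

In a \emph{knockout tournament}, $n$ players are placed on the leaves of a complete binary tree. Each internal vertex is a game between the winners of its two children, and the winner at the root takes the title. A player who loses on purpose changes the opponents that others will meet. A \emph{coalition} of such players can therefore try to steer the title to a \emph{favorite}.

If all outcomes are known in advance, an optimal manipulation can be found in polynomial time, as shown by Russell and Walsh~\cite{RW}. Mattei et al.~\cite{MGKM} considered random outcomes, with a coalition that commits to its plan at the start. Chaudhary, Molter, and Zehavi~\cite{CMZ} introduced the \emph{adaptive} problem, where the coalition decides round by round. They proved that it is hard for every level of the polynomial hierarchy, and PSPACE-complete if the tree may be imbalanced.

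Such results are of interest because hardness might protect a competition. There are two reasons to doubt that these particular results do. First, the gadgets of~\cite{CMZ} contain three players who beat each other cyclically with certainty, whereas forecasts in sports are usually derived from one rating per player. In voting, the hardness of manipulation often disappears once the input has a one-dimensional structure~\cite{FHHR}. Second, a coalition does not need the exact optimum. The NP-hardness reduction of~\cite{CMZ} leaves an inverse-polynomial gap between yes- and no-instances, but in the reductions for the higher classes the gap can be exponentially small.

We remove both objections at once. Nearly optimal manipulation is hard under ratings, already when there are just three of them.

\subsection{Our Model}

We use the adaptive model of~\cite{CMZ} with \emph{Bradley--Terry} probabilities~\cite{BT}. Each player $e$ has a \emph{strength} $s(e)>0$ and beats $e'$ with probability $s(e)/(s(e)+s(e'))$. Elo ratings~\cite{Elo}, in their usual logistic form, are scaled logarithms of strengths. The \emph{value} of an instance is the largest probability with which the coalition can make the favorite win. The problem \textsc{Gap-ACCM-KT} asks for the value up to an additive error $1/k$, with $k$ given in unary. The problem \textsc{Gap-ACCM-GKT} is its version for imbalanced trees. Section~\ref{sec:prelim} has the formal definitions.

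\subsection{Our Results and Proof Ideas}

\subparagraph{A Dichotomy in the Number of Ratings.}
Fix a finite set $\Sigma$ of positive rationals, and let all strengths come from $\Sigma$. We prove the following.
\begin{itemize}
\item If $|\Sigma|\ge3$, then \textsc{Gap-ACCM-KT} is $\AMlog$-complete (Theorem~\ref{thm:three}).
\item If $|\Sigma|\le2$, then the value and an optimal strategy can be computed exactly in polynomial time (Theorem~\ref{thm:two}).
\item For every $\Sigma$, the non-adaptive problem has a fully polynomial approximation scheme (Theorem~\ref{thm:fptas}).
\end{itemize}
The class $\AMlog$ contains NP and AM. So the first item rules out a fully polynomial randomized approximation scheme unless $\mathrm{NP}\subseteq\mathrm{BPP}$. It applies to any three distinct ratings, however close.

With three ratings, every honest game is noisy and a sub-tournament passes on only a constant amount of information, so Boolean gadgets are of little use. We instead store a number in the small probability that a medium player wins a sub-tournament. The medium player acts as a spoiler: it lowers the chance that a strong player gets through. This helps the favorite if the strong player is outside the coalition, and hurts if the strong player is inside. By placing strong players of both kinds, we cancel the unwanted first-order effects. What remains is a prescribed quadratic function of the stored numbers. Only quadratic functions that follow the tree arise in this way, but we show that they suffice to check an interactive proof.

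\subparagraph{Constant Gaps.}
For every $\varepsilon\in(0,1/2)$, consider the task of distinguishing value at least $1-\varepsilon$ from value at most $\varepsilon$, on Bradley--Terry instances with $O(\log n)$ distinct strengths. We prove (Theorem~\ref{thm:const}) that
\begin{itemize}
\item the task is $\AMlog$-complete for balanced trees, and
\item the task is PSPACE-complete for imbalanced trees.
\end{itemize}
Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient coalition can guarantee its favorite a $1\%$ chance on all instances where $99\%$ is achievable (Corollary~\ref{cor:play}). The proof builds an amplifier from players of geometrically increasing strength. Each of its levels approximately applies the map $x\mapsto\exp(-\gamma x)$, which has a repelling fixed point for large $\gamma$.

\subparagraph{Upper Bounds.}
The containments in $\AMlog$ and PSPACE hold for arbitrary winning probabilities (Theorem~\ref{thm:upper}). Hence, for the purpose of approximation, three ratings are as hard as the general case. By a theorem of Selman and Sengupta~\cite{SS}, it also follows that \textsc{Gap-ACCM-KT} is not coNP-hard unless the exponential hierarchy collapses. Under that assumption, the hardness for the polynomial hierarchy in~\cite{CMZ}, which our results do not imply, depends on asking for very high precision.

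\subsection{Additional Related Works}

\subparagraph{Manipulation of Tournaments.}
Besides its hardness results, \cite{CMZ} proposes a dynamic program for small coalitions and asks which other parameters give tractability. Our dichotomy answers this for the number of ratings. A separate line of work lets the organizer choose the seeding~\cite{VAS,Aziz,BGRS,WPLX}; there, Vu, Altman, and Shoham~\cite{VAS} drew attention to probabilities that respect a ranking of the players. Others design rules under which collusion gains little~\cite{SSW,DW}. We are not aware of an earlier hardness result for coalition manipulation under Bradley--Terry probabilities.

\subparagraph{Games Against Nature.}
The connection between decisions under uncertainty and interactive proofs goes back to Papadimitriou~\cite{Pap} and to Babai and Moran~\cite{BM}. Approximation problems for stochastic formulas were shown to capture PSPACE by Condon et al.~\cite{CFLS} and AM by Drucker~\cite{Dru}. Testing a random clause, as we do in Lemma~\ref{lem:quad}, is standard in that area. Atserias and Oliva~\cite{AO} showed that additional quantifiers can make up for a tree-like formula, and our lemma is in the same spirit. Amplification by iterating a small gate around a repelling fixed point is due to Valiant~\cite{Val}; our contribution there is to realize it with ratings.

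\section{Problem Statements and Preliminaries}\label{sec:prelim}

Logarithms are to base two, and all input numbers are rational.

\subsection{Adaptive Coalition Manipulation}

An instance $I$ consists of a complete binary tree with $n$ players on its leaves, winning probabilities for all pairs, a coalition, and a favorite $e^*$. Players in the coalition are \emph{members}, and all others are \emph{outsiders}. Games at height $j$ take place in round $j$. Before each round, the coalition sees the results so far and chooses an action for every game: the game is played \emph{honestly}, or a member who takes part in it \emph{throws} it, and then the opponent wins. Honest games are decided independently with the given probabilities.

We write $\val(I)$ for the maximum probability that $e^*$ wins. The process is a finite-horizon Markov decision process, so some optimal strategy is deterministic and looks only at the surviving players. Thus $\val(I)$ agrees with the optimum in~\cite{CMZ}, and we may freely use strategies with memory and randomness.

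\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Gap-ACCM-KT}\\[3pt]
Input: An instance $I$, a number $\theta$, and a positive integer $k$ in unary.\\
Task: Accept if $\val(I)\ge\theta+1/k$, and reject if $\val(I)\le\theta$.
\end{minipage}}\end{center}

In \textsc{Gap-ACCM-GKT}, the tree is any binary tree in which each internal vertex has two children. As in~\cite{CMZ}, each round consists of the deepest remaining games. A \emph{non-adaptive} strategy fixes an action for every pair of players before the tournament starts.

\subsection{Arthur--Merlin Games}

In an Arthur--Merlin protocol~\cite{BM}, Arthur sends uniformly random strings and Merlin sends arbitrary strings, all of polynomial length. A polynomial-time predicate of the input and the transcript decides acceptance. The class $\AMlog$ consists of the promise problems that have such a protocol with $O(\log|x|)$ messages on input $x$. Here Merlin can achieve acceptance probability at least $2/3$ on yes-instances, and at most $1/3$ on no-instances. Hardness refers to deterministic polynomial-time many-one reductions.

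We use two known facts. First, acceptance probability one on yes-instances can be achieved at the cost of a constant factor in the number of messages~\cite{FGMSZ}. (This transformation works input by input, so it applies to promise problems.) Second, protocols with polynomially many messages capture exactly PSPACE~\cite{Sha,GS}.

\subsection{Tournaments Played in Parallel}

We identify a function on $\{0,1\}^m$ with its multilinear extension to $[0,1]^m$. The next lemma is the usual parallel repetition argument for public coins.

\begin{lemma}\label{lem:parallel}
Let $m$ copies of $I$ be played simultaneously, with one coalition that sees and controls all of them. Let $B_j$ indicate that the favorite wins copy $j$. If $F\colon\{0,1\}^m\to\mathbb{R}$ is nondecreasing, then the maximum of $\EE F(B_1,\dots,B_m)$ is $F(\val(I),\dots,\val(I))$.
\end{lemma}
\begin{proof}
Let $V^j_t$ be the value of copy $j$ after round $t$. Given the history and the actions of round $t+1$, the variables $V^j_{t+1}$ are independent and have means at most $V^j_t$. Since $F$ is multilinear and nondecreasing, $F(V^1_t,\dots,V^m_t)$ is a supermartingale. It is a martingale if each copy is played optimally.
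\end{proof}

\section{Hardness Results}\label{sec:hardness}

We first turn an Arthur--Merlin protocol into a game with a special quadratic payoff. We then simulate this game by a tournament with three strengths. Finally, we treat imbalanced trees and amplify the gap.

\subsection{Quadratic Games}

We denote the children of an internal vertex $v$ by $v'$ and $v''$.

\begin{definition}
A \emph{quadratic game} with bias $b\in(0,1)$ has Boolean variables $z_1,\dots,z_N$, placed on distinct leaves of a complete binary tree $\cT$ of depth $D$. Variable $i$ has a positive integer weight $w_i$ and a stage $t_i\in\{1,\dots,R\}$, and it is either a \emph{coin} or a \emph{choice}. The payoff has the form
\begin{equation}\label{eq:Q}
Q(z)=c_0+\sum_i h_iz_i+\sum_{v\text{ internal}}c_v\,u_{v'}(z)\,u_{v''}(z),
\qquad u_v(z)=\sum_{i\text{ below }v}w_iz_i,
\end{equation}
with integer coefficients. In stage $t=1,\dots,R$, the coins of the stage are first set to one independently with probability $b$. Then a single player, who sees everything so far, sets the choices of the stage. We write $\opt(Q)$ for the maximum expected payoff.
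\end{definition}

Note that $Q$ is multilinear.

\begin{lemma}\label{lem:quad}
Fix a rational $b\in(0,1)$ and a promise problem that has an Arthur--Merlin protocol with $r(|x|)$ messages. From $x$, one can compute in polynomial time a quadratic game with bias $b$ and $R=O(r(|x|))$ stages, and an integer $2\le P\le|x|^{O(1)}$, such that:
\begin{itemize}
\item $N$, $2^D$, the weights, and the absolute values of the coefficients are at most $P$;
\item $\opt(Q)=0$ for yes-instances, and $\opt(Q)\le-1/P$ for no-instances.
\end{itemize}
\end{lemma}
\begin{proof}
Take a protocol that accepts yes-instances with probability one. Replace each of Arthur's bits by the parity of polynomially many coins of bias $b$. The individual coins tell Merlin nothing about later bits. With enough coins, no-instances are therefore accepted with probability at most $1/2$.

By the Cook--Levin construction, there is a CNF formula whose variables $\xi_1,\dots,\xi_q$ are Arthur's coins, Merlin's bits, and auxiliary bits, such that a transcript is accepted exactly if it extends to a satisfying assignment. Repeat clauses so that their number $m$ is a power of two, and number them $0,\dots,m-1$. The $\xi$'s become variables of weight one. They are set in the order of the protocol, followed by the auxiliary bits, which are choices. We add one last stage with the following variables.
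\begin{itemize}
\item Coins of weights $(q+1)2^l$ for $0\le l<\log m$. Their weighted sum is $(q+1)J$, where $J$ is the index of a random clause.
\item For each clause $j$ and each literal $\ell$ in it, a choice $y_{j,\ell}$ of weight $(q+1)(2m-j)$.
\item Another $q$ choices of weight one, called slack variables.
\end{itemize}

For a variable $\xi$ of the formula, let $Y^+$ and $Y^-$ be the weighted sums of the $y$'s that belong to its positive and negative occurrences. Put each of these two groups in a balanced subtree. Join $\xi$ to the first subtree, and join the result to the second. The \emph{penalty of $\xi$} is
\[
(1-\xi)Y^++(\xi+Y^+)Y^-.
\]
Join these $q$ trees and the remaining variables by a balanced tree. Add leaves without variables to make the tree complete. The \emph{root penalty} is
\[
\bigl(u_{\mathrm{root}}-2m(q+1)-q\bigr)^2 .
\]
Let $Q$ be minus the sum of all penalties. On Boolean inputs we have $u_{\mathrm{root}}^2=\sum_iw_i^2z_i+2\sum_vu_{v'}u_{v''}$, so $Q$ can be written in the form~\eqref{eq:Q}. All penalties are nonnegative integers, and all sizes are polynomial.

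On a yes-instance, the player satisfies the formula and selects one true literal of clause $J$ by setting its $y$ to one. The player then uses the slack variables to make exactly $q$ variables of weight one true. This gives $Q=0$.

Conversely, suppose that $Q=0$. The variables of weight one have a sum in $[0,2q]$ that is congruent to $q$ modulo $q+1$, so their sum is $q$. Hence $J+\sum_{j,\ell}(2m-j)y_{j,\ell}=2m$. Since $J<m<2m-j$, exactly one $y_{j,\ell}$ equals one, and it has $j=J$. The penalty of the corresponding variable vanishes, so $\ell$ is true and clause $J$ is satisfied. On a no-instance, some clause is false with probability at least $1/2$. The index $J$ is drawn afterwards and hits this clause with probability at least $\min(b,1-b)^{\log m}=m^{-O(1)}$.
\end{proof}

\subsection{Three Ratings}

\begin{theorem}\label{thm:three}
Fix rationals $0<s_W<s_M<s_S$ and $s^*>0$. Then \textsc{Gap-ACCM-KT} is $\AMlog$-complete on Bradley--Terry instances in which $e^*$ is an outsider of strength $s^*$ and every other player has strength $s_W$, $s_M$, or $s_S$.
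\end{theorem}

In particular, $s^*$ may be one of the three strengths.

\begin{proof}
Containment is Theorem~\ref{thm:upper}. For hardness, call the players other than $e^*$ \emph{weak}, \emph{medium}, and \emph{strong}. Define $a$, $b$, and $\rho$ by
\[
a=\frac{s_M}{s_M+s_W},\qquad b=\frac{s_S}{s_S+s_W},\qquad b(1-\rho)=\frac{s_S}{s_S+s_M}.
\]
Then $1/2<a<b<1$ and $0<\rho<1$. Let $f_W$ and $f_S$ be the probabilities that $e^*$ beats a weak and a strong player in an honest game. Put $g_+=1-f_W>0$ and $g_-=f_W-f_S>0$.

Take the game of Lemma~\ref{lem:quad} with bias $b$. Since $R=O(\log|x|)$, we may enlarge $P$ so that $2^R\le P$. We write $\tO(y)$ for a quantity of absolute value at most $P^{c}y$, where $c$ depends only on the four strengths. Let $\delta=a^\ell$, where $\ell$ is a large constant times $\lceil\log P\rceil$. The constant is chosen so that every quantity $\tO(\delta)$ below is at most $1/(4P)$. Three further parameters are fixed later, in this order: a bound $Z$ on the number of tokens, an even number $H$ with $a^H\le\delta^6$, and a number $T$.

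A \emph{pure block} is a sub-tournament whose players all have the same strength and are all members or all outsiders. The winner of a sub-tournament \emph{waits} for a round if its opponent comes from a pure block of weak outsiders. A wait is an ordinary game and can be lost; further waits then apply to the new winner. The first $2R$ rounds are the \emph{opening}. Put
\[
\alpha_i=a^{2R-2t_i},\qquad \beta_i=b^{2R-2t_i+1},\qquad z_0=\frac{a}{1-a},
\]
and note that $\alpha_i,\beta_i\ge P^{-2}$.

\subparagraph{Variable Gadget.}
Every variable, whether coin or choice, gets a gadget. Let
\[
n_i=\left\lceil\frac{\delta^2w_i}{(1-a)\alpha_ia^H}\right\rceil,\qquad d=\lceil\log\max_i n_i\rceil,\qquad L=H-d.
\]
Then $2^da^H=\tO(\delta^2)\le1$, which gives $L\ge H\log(2a)>0$.

The gadget of variable $i$ has $2^d$ slots of height $2R+L$, joined by a complete tree of height $d$. The first $n_i$ slots are \emph{switches}, and the others are pure blocks of weak outsiders. In a switch, the winner of a pure block of weak members meets the winner of a pure block of medium outsiders in round $2t_i$. The winner of this game waits through round $2R+L$.

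Let $\bar z_i\in[0,1]$ be the fraction of these $n_i$ games that the coalition throws. Let $X_i$ be the probability that the gadget is won by a medium player, given the outcome of the opening and assuming honest play afterwards.

\begin{claim}\label{cl:var}
We always have $X_i=\tO(\delta^2)$. Under every strategy, $\EE\,|X_i-\delta^2w_i(\bar z_i+z_0)|=\tO(\delta^4)$.
\end{claim}
\begin{claimproof}
Let $K_i\le2^d$ be the number of medium players in the gadget after the opening. Under honest play, a medium player wins each later game with probability at most $a$. So a subtree of $2^j$ slots has a medium winner with probability at most $2^ja^{L+j}$. The sum of these bounds over $j<d$ is $O(2^da^H)=\tO(\delta^2)$. Hence each of the $K_i$ players wins the gadget with probability $a^H(1+\tO(\delta^2))$. As $K_ia^H=\tO(\delta^2)$, we get $X_i=K_ia^H+\tO(\delta^4)$.

Condition on the history up to and including the actions of round $2t_i$. The medium players of the switches survive the opening independently, with probability $\alpha_i$ after a throw and $a\alpha_i$ otherwise. Later actions have no effect on this. So $K_ia^H$ has conditional mean
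\[
n_i\alpha_ia^H(1-a)(\bar z_i+z_0)=\delta^2w_i(\bar z_i+z_0)+O(a^H).
\]
Its conditional variance is at most $2^da^{2H}=\tO(\delta^8)$.
\end{claimproof}

\subparagraph{Tokens.}
An \emph{ordinary token} is the winner of a pure block of height $2R$ of strong players. It is \emph{positive} if they are members, and \emph{negative} if they are outsiders.

Each coin $i$ also has a \emph{coin token}. This is the winner of a pure block of strong outsiders of height $2t_i-2$, and it waits from round $2t_i-1$ on. Let $\chi_i$ indicate that it wins in round $2t_i-1$, and let $r_i$ indicate that it survives the opening. The $\chi_i$ will serve as the coins of the quadratic game.

A \emph{token block} has some height $h\ge2R+H$. It consists of $2^{\lceil\log Z\rceil}$ slots, joined by a complete tree. Each of its tokens has its own slot and waits through round $h-\lceil\log Z\rceil$. The other slots are pure blocks of weak outsiders. We will have $\lceil\log Z\rceil\le H/2$, so every token waits for at least $H/2$ rounds after the opening.

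\subparagraph{Assembling the Tournament.}
We identify each variable with its leaf of $\cT$. The winner of the gadget of $i$ plays the winner of a token block. This block contains only the coin token if $i$ is a coin, and no token otherwise. The winner then waits for $2\ell-1$ rounds, and we call the result the \emph{winner at $i$}. For a leaf without a variable, we use a pure block of weak outsiders of the same height.

For every vertex $v$ of $\cT$, the winner at $v$ plays the winner of a token block $A_v$. The winner of that game plays the winner of a token block $B_v$. These blocks contain only ordinary tokens. The two players obtained in this way from siblings $v'$ and $v''$ then meet, which determines the winner at $v$. At the root, the player obtained after $B_{\mathrm{root}}$ waits for $T$ rounds, and the result is the \emph{finalist}.

The finalist meets the winner of the other half of the tournament, which consists of $e^*$ and weak outsiders. There are $G=H+2\ell+3D+2+T$ rounds strictly between the opening and the final.

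\subparagraph{Reference Probabilities.}
Consider the following \emph{reference process}. All tokens are replaced by weak outsiders. Independently for each $i$, the gadget of $i$ is won by a medium outsider with probability $X_i$ and by a weak outsider otherwise. Let $x_v$ be the probability that the winner at $v$ is medium. Then $x_v=0$ at leaves without a variable, and
\begin{equation}\label{eq:x}
x_i=\delta^2X_i,\qquad x_v=a^3(x_{v'}+x_{v''})-(2a-1)a^4x_{v'}x_{v''}.
\end{equation}
Define $E_v$ from the top down by
\begin{equation}\label{eq:E}
E_{\mathrm{root}}=1,\qquad E_{v'}=(1-\rho a^2x_{v''})E_v,\qquad E_{v''}=(1-\rho a^2x_{v'})E_v.
\end{equation}
Put a single token $e$ back into the reference process at the end of the opening, and let it play honestly. Its opponents come from disjoint subtrees, and it beats one that is medium with probability $y$ with probability $b(1-\rho y)$. So it becomes the finalist with probability $b^G\varphi_e(X)$, where $\varphi_e$ equals
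\[
\varphi^A_v=(1-\rho x_v)E_v,\qquad \varphi^B_v=(1-\rho ax_v)E_v,\qquad\text{or}\qquad(1-\rho X_i)E_i,
\]
according to whether $e$ is in $A_v$, is in $B_v$, or is the coin token of $i$. Each $\varphi_e$ is multilinear in $X$ and maps $[0,1]^N$ into $[0,1]$. None of these polynomials depends on $Z$, $H$, or $T$.

\begin{claim}\label{cl:span}
Each of $E_v$, $x_vE_v$, and $x_{v'}x_{v''}E_v$ is a linear combination of $O(1)$ of the polynomials $\varphi^A_u,\varphi^B_u$, with rational coefficients of size $O(1)$.
\end{claim}
\begin{claimproof}
The definitions and~\eqref{eq:E} give
\[
E_v=\frac{\varphi^B_v-a\varphi^A_v}{1-a},\qquad
x_vE_v=\frac{\varphi^B_v-\varphi^A_v}{\rho(1-a)},\qquad
x_{v'}x_{v''}E_v=\frac{E_v-E_{v''}}{(\rho a^2)^2}-\frac{x_{v'}E_{v'}}{\rho a^2}.
\]
\end{claimproof}

\subparagraph{Placing the Tokens.}
Define $\hat z_i$ by $X_i=\delta^2w_i(\hat z_i+z_0)$. By Claim~\ref{cl:var}, we have $\hat z_i=\tO(1)$ and $\EE|\hat z_i-\bar z_i|=\tO(\delta^2)$. If $v$ has height $j$ in $\cT$, put $U_v=x_v/(\delta^4a^{3j})$. From~\eqref{eq:x} and~\eqref{eq:E}, for every outcome of the opening,
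\begin{equation}\label{eq:approx}
x_v=\tO(\delta^4),\qquad E_v=1+\tO(\delta^4),\qquad U_v=u_v(\hat z+z_0\mathbf 1)+\tO(\delta^4).
\end{equation}
Shifting all variables by $z_0$ changes only the constant and linear coefficients of $Q$. So there are rationals $c_0',h_i'=\tO(1)$ such that, with $y=z+z_0\mathbf 1$,
\[
Q(z)=c_0'+\sum_ih_i'w_iy_i+\sum_vc_vu_{v'}(y)u_{v''}(y).
\]
Define the target polynomial
\[
\Psi=\delta^3\Bigl(c_0'+\sum_ih_i'U_iE_i+\sum_vc_vU_{v'}U_{v''}E_v\Bigr)-\frac{g_-\rho}{2}\sum_{\text{coins }i}\beta_iX_iE_i .
\]
By Claim~\ref{cl:span}, we can write $\Psi$ as a linear combination of the $\varphi^A_v$ and $\varphi^B_v$ with coefficients $\tO(\delta^{-5})$. If the coefficient of $\varphi^A_v$ is $\omega\ge0$, put $\lfloor\omega/g_+\rfloor$ positive tokens into $A_v$. If it is $\omega<0$, put $\lfloor-\omega/g_-\rfloor$ negative tokens there. Fill $B_v$ in the same way.

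Let $Z=\tO(\delta^{-5})$ be one more than the total number of tokens. Choose an even $H=O(\log P)$ and then $T=O(\log P)$ such that
\begin{equation}\label{eq:HT}
a^H\le\delta^6,\qquad \lceil\log Z\rceil\le H/2,\qquad Z^2\eta\le\delta^4,\qquad a^T\le b^G\delta^4,
\end{equation}
where $\eta=Zb^{H/2}+(2a)^{-L}$. The choice of $H$ is possible because $L\ge H\log(2a)$. The choice of $T$ is possible because $a<b$ and $G-T$ does not depend on $T$. The tournament has $2R+G+1=O(\log P)$ rounds, so it has polynomial size and can be built in polynomial time.

\medskip
\noindent\emph{Correctness.}
Let $g_e=g_+$ if token $e$ is a member and $g_e=-g_-$ otherwise. The \emph{score} of an opening is
\[
\Phi=\sum_{e\text{ alive after the opening}}g_e\,\varphi_e(X).
\]
We show that the best expected score encodes $\opt(Q)$, and then that the score determines the favorite's chances.

\begin{claim}\label{cl:score}
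There is a rational $\Gamma$, computable in polynomial time, such that the maximum of $\EE\Phi$ over all strategies is $\Gamma+\delta^3\opt(Q)+\tO(\delta^4)$.
\end{claim}
\begin{claimproof}
All ordinary tokens are alive after the opening, and their contribution differs from $\Psi$ only by rounding. Each coefficient is rounded by a known amount of size at most one, and $\varphi^A_v,\varphi^B_v=1+\tO(\delta^4)$. So their contribution is $\Psi+\Gamma_1+\tO(\delta^4)$ for a known $\Gamma_1$. Adding the coin tokens and using~\eqref{eq:approx}, we obtain
\[
\Phi=\Gamma_1+\delta^3Q(\hat z)+\sum_{\text{coins }i}\Bigl(-g_-r_i+g_-\rho\,(r_i-\beta_i/2)X_i\Bigr)+\tO(\delta^4).
\]
By Claim~\ref{cl:var}, replacing $\hat z$ by $\bar z$ and $X_i$ by $\delta^2w_i(\bar z_i+z_0)$ changes the expectation by $\tO(\delta^4)$. Given the history and actions that determine $\bar z_i$, the mean of $r_i$ is $\beta_i\chi_i$. Also, $\EE\chi_i=b$ and $(2\chi_i-1)\bar z_i=\chi_i-|\bar z_i-\chi_i|$. Put $\kappa_i=g_-\rho w_i\beta_i/2$. Then, for every strategy,
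\begin{equation}\label{eq:score}
\EE\Phi=\Gamma+\delta^3\,\EE Q(\bar z)-\delta^2\sum_{\text{coins }i}\kappa_i\,\EE|\bar z_i-\chi_i|+\tO(\delta^4),
\end{equation}
where $\Gamma=\Gamma_1+\sum_{\text{coins }i}\bigl(-g_-b\beta_i+\delta^2\kappa_i(b+(2b-1)z_0)\bigr)$.

The coins of stage $t$ are revealed in round $2t-1$, before the switches of stage $t$ are played. The coalition can therefore set $\bar z_i=\chi_i$ for all coins and follow an optimal strategy of the quadratic game for the choices. This proves the lower bound.

For the upper bound, let $z'$ be $\bar z$ with each coin coordinate replaced by $\chi_i$. The polynomial $Q$ is $\tO(1)$-Lipschitz on $[0,1]^N$, and $1/\kappa_i=\tO(1)$. By the choice of $\delta$, the right side of~\eqref{eq:score} is thus at most $\Gamma+\delta^3\EE Q(z')+\tO(\delta^4)$. The player of the quadratic game can simulate the opening, using the true coins for the $\chi_i$ and private randomness for everything else. Let this player set each choice $i$ to one with probability $\bar z_i$, independently and without affecting the simulation. Since $Q$ is multilinear, the expected payoff is $\EE Q(z')$. Hence $\EE Q(z')\le\opt(Q)$.
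\end{claimproof}

It is optimal for a member to throw the final to $e^*$. Accordingly, let $f$ be one if the finalist is a member, and otherwise the probability that $e^*$ beats the finalist.

\begin{claim}\label{cl:token}
For every outcome of the opening and every continuation of the strategy, the conditional expectation of $f$ is at most $f_W+b^G(\Phi+\tO(\delta^4))$. If no game is thrown between the opening and the final, it equals $f_W+b^G(\Phi+\tO(\delta^4))$.
\end{claim}
\begin{claimproof}
All probabilities are conditional on the opening. A finalist that is neither a token nor a weak outsider is weak or medium, and has won the last $T$ waits. This has probability at most $a^T\le b^G\delta^4$. So the expectation of $f$ is
\[
f_W+\sum_e g_e\Pr[e\text{ is the finalist}]+O(b^G\delta^4),
\]
where $e$ ranges over the surviving tokens. We show for each of them that
\begin{equation}\label{eq:token}
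\Pr[e\text{ is the finalist}]\le b^G\bigl(\varphi_e(X)+\tO(Z\eta)\bigr),
\end{equation}
with equality, up to the same error, if $e$ never throws before the final. Tokens with $g_e<0$ are outsiders and never throw. So the claim follows from~\eqref{eq:token} and~\eqref{eq:HT}.

Run the strategy in a modified process in which $e$ is declared the winner of all its $G$ games. Let $W$ be the product of the probabilities with which $e$ would really have won these games, given the opponents and actions. The left side of~\eqref{eq:token} equals $\EE W$. All but $\lceil\log Z\rceil+3D+3$ of the games of $e$ are waits, and $b>1/2$. Hence we always have $W\le b^G\,\tO(Z)$.

Call a run \emph{clean} if no other token survives round $2R+H/2$ and no variable gadget is won by a member. Another token survives with total probability at most $Zb^{H/2}$. The members inside a gadget are weak, so their expected number at least halves in every round after the opening. After round $2R+k$, it is therefore at most $2^{d-k}$. In particular, a member wins the gadget with probability at most $2^{-L}$. So a run fails to be clean with probability $\tO(\eta)$.

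Let $Y\in\{0,1\}^N$ indicate which gadgets have a medium winner. In a clean run, $e$ meets only weak outsiders through round $2R+H$. After that round, all other players in this half are outsiders, and they are weak except for the medium gadget winners. Given a clean history through round $2R+H$, the mean of $W$ is thus at most $b^G\varphi_e(Y)$, with equality if $e$ never throws. It remains to prove that $\EE\varphi_e(Y)=\varphi_e(X)+\tO(\eta)$.

We compare with honest play one round at a time, as in the performance difference lemma~\cite{KL}. Let $X^k_i$ be the probability that the gadget of $i$ has a medium winner under honest play from the position after round $2R+k$. Then $X^0=X$ and $X^H=Y$. Given the history and the actions of round $2R+k+1$, the coordinates of $X^{k+1}$ are independent. The mean of $X_i^{k+1}$ differs from $X_i^k$ only because of games thrown to medium players, and there are no such games for $k<L$.

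If two opponents are medium with probabilities $y$ and $y'$ and weak otherwise, the winner of an honest game is medium with probability $a(y+y')-(2a-1)yy'$. Both partial derivatives lie in $[0,a]$. So each thrown game shifts the mean of $X^{k+1}_i$ by at most $a^{H-k-1}$. The expected total shift in one gadget is at most
\[
\sum_{k=L}^{H-1}2^{d-k}a^{H-k-1}=O\bigl(2^da^H(2a)^{-L}\bigr)=O(\eta).
\]
Finally, $\varphi_e$ is multilinear with values in $[0,1]$, so its partial derivatives have absolute value at most one. Summing over the rounds and the $N$ gadgets gives $\EE\varphi_e(Y)=\varphi_e(X)+\tO(\eta)$.
\end{claimproof}

The favorite reaches the final with probability $\pi=f_W^{2R+G}$. Its half contains no member, so we may condition on this event without affecting the other half. Claims~\ref{cl:score} and~\ref{cl:token} now give
\[
\val(I)=\pi\Bigl(f_W+b^G\bigl(\Gamma+\delta^3\opt(Q)+\tO(\delta^4)\bigr)\Bigr).
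\]
The term $\tO(\delta^4)$ has absolute value at most $\delta^3/(4P)$. Put $\theta=\pi\bigl(f_W+b^G(\Gamma-3\delta^3/(4P))\bigr)$. No-instances have value at most $\theta$. Yes-instances have value at least $\theta+\pi b^G\delta^3/(2P)$. This gap is inverse polynomial, because $R$, $G$, and $\ell$ are $O(\log P)$.
\end{proof}

\begin{remark}
The Bradley--Terry formula was used only through the inequalities $1/2<a<b<1$, $\rho>0$, and $f_S<f_W<1$. So the theorem holds for every fixed rational three-level model that satisfies them and in which players of the same level are evenly matched.
\end{remark}

\subsection{Imbalanced Trees}

A \emph{bye} is an outsider of very small strength. An \emph{ideal bye} loses every honest game against a non-bye. In an instance with $n$ players, give the byes $\zeta/n$ times the smallest other strength. Under any strategy, they then behave like ideal byes except with probability $\zeta$, so the two values differ by at most $\zeta$.

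\begin{proposition}\label{prop:pspace}
Fix $s_W,s_M,s_S,s^*$ as in Theorem~\ref{thm:three}. Then \textsc{Gap-ACCM-GKT} is PSPACE-hard on instances that have, besides the players allowed there, only byes of one inverse-polynomial strength.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:quad} to a protocol for a PSPACE-complete language, so that $R$ is polynomial. The proof of Theorem~\ref{thm:three} used $2^R\le P$ only to bound $\alpha_i$, $\beta_i$, $\pi$, and the number of players. We make three changes.

First, during the opening, a switch waits against ideal byes after round $2t_i$, and a coin token does so after round $2t_i-1$. Then we can take $\alpha_i=\beta_i=1$. A weak member may now throw a game to a bye. That bye loses to a weak outsider in the first round after the opening, so for the analysis it counts as a weak outsider.

Second, the favorite's half is replaced by $e^*$ alone, so $\pi=1$.

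Third, each maximal pure block is replaced by a single player of the same kind. All remaining games keep their depth and thus their timing. There are polynomially many switches and tokens, each on a path of polynomial length. So the tree can be built directly in polynomial time.

The three estimates in Claims~\ref{cl:var}, \ref{cl:score}, and~\ref{cl:token} are unchanged, and $G=O(\log P)$. Hence the gap is inverse polynomial. Finally, we use real byes with $\zeta$ equal to a quarter of the gap.
\end{proof}

\subsection{Constant Gaps}

\begin{theorem}\label{thm:const}
Fix $\varepsilon\in(0,1/2)$. Distinguishing $\val(I)\ge1-\varepsilon$ from $\val(I)\le\varepsilon$ on Bradley--Terry instances is $\AMlog$-complete for balanced trees and PSPACE-complete for imbalanced trees. This holds even if there are $O(\log n)$ distinct strengths, their ratios are at most $n^{O(1)}$, and the favorite is the strongest player.
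\end{theorem}
\begin{proof}
Containment is Theorem~\ref{thm:upper}. We prove hardness with $3\varepsilon$ in place of $\varepsilon$, for $\varepsilon<1/6$. Choose a large integer $\gamma$ depending on $\varepsilon$, and then a large integer $\lambda\ge8\exp(\gamma+1)$ depending on both. Put $K=\gamma\lambda$ and $p=\lambda/(\lambda+1)$. For large $\lambda$ we have $p^{\log K}\ge1/2$. Fix $s_W<s_M<s_S$, and let $\sigma_j=3s_S\lambda^{j+1}$ for $j\ge-1$.

\subparagraph{Gate.}
A gate of level $j+1$ has $K$ inputs, which are outsiders with strengths in $\{\sigma_{-1},\dots,\sigma_j\}$. A new outsider of strength $\sigma_{j+1}$, the \emph{carrier}, plays the first input. The winner plays the second input, and so on. After the $K$ inputs come two more games, against new outsiders of strength $\sigma_j$. The last winner is the output.

For a signed measure $\mu$ on $\{\sigma_{-1},\dots,\sigma_j\}$, put $\psi(\mu)=\sum_i\mu(\sigma_i)\,\sigma_i/(\sigma_i+\sigma_{j+1})$. If the input strengths are independent with laws $\mu_1,\dots,\mu_K$, then the output is the carrier with probability
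\begin{equation}\label{eq:gate}
p^2\prod_{k=1}^K\bigl(1-\psi(\mu_k)\bigr).
\end{equation}
The output law is linear in each $\mu_k$. Call a signed measure $\Delta$ of total mass zero \emph{upward at level $j$} if
\[
\sum_{i\le j-2}|\Delta(\sigma_i)|\le\Delta(\sigma_j).
\]
These measures form a convex cone.

\begin{claim}\label{cl:cone}
Let $\Delta$ be upward at level $j$. Then $\psi(\Delta)\ge\Delta(\sigma_j)/(2\lambda)$. If one input law of a gate of level $j+1$ changes by $\Delta$, and the output law changes by $\Delta'$, then $-\Delta'$ is upward at level $j+1$.
\end{claim}
\begin{claimproof}
Write $y=\Delta(\sigma_j)$. Since $\Delta$ has total mass zero, $\sum_{i<j}|\Delta(\sigma_i)|\le3y$. Hence
\[
\psi(\Delta)\ge\frac{y}{\lambda+1}-\frac{3y}{\lambda^2}\ge\frac{y}{2\lambda}.
\]
Each factor $1-\psi(\mu_k)$ in~\eqref{eq:gate} is at least $p$. Therefore
\[
-\Delta'(\sigma_{j+1})\ge p^{K+1}\psi(\Delta)\ge\frac{\exp(-\gamma-1)\,y}{2\lambda}\ge\frac{4y}{\lambda^2}.
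\]
An output of strength at most $\sigma_{j-1}$ must win the last two games. Whatever the inputs are, this has probability at most $\lambda^{-2}$. So $\sum_{i\le j-1}|\Delta'(\sigma_i)|\le\|\Delta\|_1/\lambda^2\le4y/\lambda^2$.
\end{claimproof}

\subparagraph{Amplifier.}
For an even number $m\ge4$, arrange gates of levels $1,\dots,m$ in a complete $K$-ary tree. It has $K^m$ inputs, each of strength $\sigma_0$ (read as one) or $\sigma_{-1}$ (read as zero). Let $F\colon\{0,1\}^{K^m}\to[0,1]$ be the probability that the top carrier wins. Changing an input from zero to one is upward at level zero. Since $m$ is even, Claim~\ref{cl:cone} shows that $F$ is nondecreasing. Write $F_*(y)=F(y,\dots,y)$.

\begin{claim}\label{cl:amp}
There is $y^*\in[4/\gamma,1/2]$ with $F_*(y^*)=1/2$ such that $F_*(y)\le\varepsilon$ for $y<y^*-2^{2-m}$, and $F_*(y)\ge1-\varepsilon$ for $y>y^*+2^{2-m}$.
\end{claim}
\begin{claimproof}
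Let the inputs be one independently with probability $y$. Let $\mu_j$ be the output law at level $j$, and put $x_j=\mu_j(\sigma_j)$, so that $x_0=y$ and $x_m=F_*(y)$. We have $x_{j+1}=p^2(1-\psi(\mu_j))^K$ and $K\psi(\mu_j)=\gamma x_j+O(\gamma/\lambda)$. For large $\lambda$, this gives, uniformly in $j$ and $y$,
\[
|x_{j+1}-\exp(-\gamma x_j)|\le\frac{\varepsilon}{4\gamma}.
\]
Suppose that $x_j<4/\gamma$. For large $\gamma$, we get in turn $x_{j+1}\ge\exp(-5)$, then $x_{j+2}\le\varepsilon/(2\gamma)$, and then $x_{j+3}\ge1-\varepsilon$. The argument repeats from $j+2$. Call $y$ \emph{decided} if $x_j<4/\gamma$ for some $j\le m-2$. In that case, $F_*(y)\le\varepsilon$ if $j$ is even, and $F_*(y)\ge1-\varepsilon$ if $j$ is odd.

Every $y<4/\gamma$ is decided with $j=0$, and every $y\ge1/2$ is decided with $j=1$. By continuity, there is $y^*\in[4/\gamma,1/2]$ with $F_*(y^*)=1/2$. This $y^*$ is not decided.

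Let $y$ also be undecided, and use a star for the quantities that belong to $y^*$. Changing one input law at a time, Claim~\ref{cl:cone} shows inductively that $\mu_j-\mu_j^*$ or its negative is upward. By the mean value theorem, for $j+1\le m-2$,
\[
|x_{j+1}-x^*_{j+1}|\ge K\min(x_{j+1},x^*_{j+1})\,|\psi(\mu_j-\mu^*_j)|
\ge K\cdot\frac4\gamma\cdot\frac{|x_j-x_j^*|}{2\lambda}=2|x_j-x_j^*|.
\]
Hence $|y-y^*|\le2^{2-m}$. So all other $y$ are decided, and the claim follows because $F_*$ is nondecreasing.
\end{claimproof}

\subparagraph{Input Gadget.}
Take an instance $I$ from Theorem~\ref{thm:three} or Proposition~\ref{prop:pspace}, with $s^*=\sigma_0$. Its value is at most $\theta$ or at least $\theta+g$, where $g$ is inverse polynomial. Each input of the amplifier gets its own copy of $I$. The winner of the copy plays $T$ consecutive games against outsiders of strength $\sigma_{-1}$; we call these games the \emph{filter}. The result plays the winner of an \emph{offset block}, who is an outsider of strength $\sigma_0$ with probability $q$ and of strength $\sigma_{-1}$ otherwise.

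A player of $I$ other than its favorite passes the filter with probability at most $4^{-T}$. Ignore this event for now. If the favorite wins the copy with probability $v$, then the input of the amplifier is one with probability
\[
y(v)=p\,(vp^T+q)-(2p-1)\,vp^Tq.
\]
This function is affine in $v$, with slope at least $(1-p)p^T$. Put $\tau=(1-p)p^Tg/2$, and let $m\ge4$ be the smallest even number with $2^{2-m}\le\tau/4$. Then
\[
K^m\le(64/\tau)^{\log K}=O\bigl(g^{-\log K}\,2^T\bigr).
\]
So we can choose $T=O(\log(1/g))$ with $K^m4^{-T}\le\varepsilon$ and $p^T\le4/\gamma$. Then $m=O(\log(1/g))$ as well.

As $q$ goes from zero to one, $y(\theta+g/2)$ goes from at most $4/\gamma$ to at least $1/2$. Consider a balanced block of height $h$, and raise its players one by one from strength $\sigma_{-1}$ to $\sigma_0$. This moves $q$ from zero to one in steps of at most $p^h$. With $h=O(\log(1/\tau))$, one of these blocks satisfies
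\[
|y(\theta+g/2)-y^*|\le\tau/2.
\]
We can find such a block in polynomial time, since $F_*$ can be evaluated exactly and $y^*$ can be approximated by bisection.

\subparagraph{Assembling the Tournament.}
So far we have a binary tree of logarithmic depth whose leaves are copies of $I$ or single outsiders. Bring all leaves to the same depth by letting them first play byes. In the balanced case, also replace each single player by a block of the same height as $I$ that consists of this player and byes. Now all copies of $I$ are played simultaneously, before any game of a filter, an offset block, or the amplifier. The top carrier is the new favorite, and the coalition consists of the members of all copies. The size is polynomial, and the strengths are as stated.

\medskip
\noindent\emph{Correctness.}
Idealize the process in two ways. Make the new byes ideal. Also, if a player of a copy other than its favorite passes the filter, replace it by an outsider of strength $\sigma_{-1}$. With $\zeta=\varepsilon$, this changes the winning probability under any strategy by at most $2\varepsilon$.

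Let $B_j$ indicate that copy $j$ is won by its favorite. In the idealized process, actions taken after the copies end have no effect, and the top carrier wins with conditional probability $F(y(B_1),\dots,y(B_{K^m}))$. This is nondecreasing in the $B_j$. By Lemma~\ref{lem:parallel}, the idealized value is $F_*(y(\val(I)))$. On yes-instances, $y(\val(I))\ge y^*+\tau/2$. On no-instances, $y(\val(I))\le y^*-\tau/2$. By Claim~\ref{cl:amp}, the true value is at least $1-3\varepsilon$ or at most $3\varepsilon$, respectively.
\end{proof}

\subsection{Hardness of Playing Well}

A coalition needs to know which games to throw next, and it might manage this without knowing the value. An \emph{efficient coalition} is a randomized polynomial-time algorithm that receives the instance and the history and outputs the actions for the next round.

\begin{corollary}\label{cor:play}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the following hold for balanced Bradley--Terry instances.
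\begin{itemize}
\item For any three fixed strengths, no efficient coalition, given $k$ in unary, always achieves winning probability at least $\val(I)-1/k$.
\item For any $\varepsilon\in(0,1/2)$, no efficient coalition achieves winning probability at least $\varepsilon$ on all instances of value at least $1-\varepsilon$.
\end{itemize}
For imbalanced trees, the second statement holds unless $\mathrm{PSPACE}=\mathrm{BPP}$.
\end{corollary}
\begin{proof}
The winning probability of an efficient coalition never exceeds the value, and it can be estimated to any inverse-polynomial error by simulation. Such a coalition would therefore solve the problem of Theorem~\ref{thm:three} (run it with $2k$) or of Theorem~\ref{thm:const} (with $\varepsilon/2$) in randomized polynomial time.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

We now prove the matching upper bounds. We then show that Theorem~\ref{thm:three} needs both the third rating and adaptivity.

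\subsection{An Arthur--Merlin Protocol}

\begin{theorem}\label{thm:upper}
For arbitrary winning probabilities, \textsc{Gap-ACCM-KT} is in $\AMlog$ and \textsc{Gap-ACCM-GKT} is in PSPACE.
\end{theorem}
\begin{proof}
Arthur and Merlin play $m=20k^2$ copies of the tournament in parallel. In each round, Merlin announces the actions for all copies. Arthur then sends random bits that decide the honest games, with exponentially small rounding error. He accepts if the favorite wins at least $(\theta+1/(2k))m$ copies.

Acceptance is a nondecreasing function of the results of the copies. By Lemma~\ref{lem:parallel}, and up to the rounding error, the best acceptance probability is that of $m$ independent trials with success probability $\val(I)$. Hoeffding's inequality gives completeness and soundness. The number of messages is twice the height of the tree, which is $\log n$ for balanced trees and less than $n$ in general.
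\end{proof}

\subsection{Two Ratings}

\begin{theorem}\label{thm:two}
Suppose that the players other than $e^*$ have at most two distinct strengths. Then the following strategy is optimal: every member throws to $e^*$, every weak member throws to strong members, and no other game is thrown. The value can be computed in polynomial time, also for imbalanced trees.
\end{theorem}
\begin{proof}
Order the players other than $e^*$ into four classes:
\[
1:\text{ strong outsider},\qquad 2:\text{ weak outsider},\qquad 3:\text{ weak member},\qquad 4:\text{ strong member}.
\]
Let $p\ge1/2$ be the probability that a strong player beats a weak one. For $i<j$, let $h_{ij}$ be the probability that class $j$ beats class $i$ under the stated strategy. Then
\[
h_{12}=h_{13}=1-p,\qquad h_{14}=h_{23}=\tfrac12,\qquad h_{24}=p,\qquad h_{34}=1.
\]
These numbers are nondecreasing in each index. So raising the class of a participant raises the class of the winner in the stochastic order. The probability that $e^*$ wins a game is also nondecreasing in the class of its opponent. By backward induction over the rounds, the probability that $e^*$ takes the title under this strategy is nondecreasing in the class of each surviving player.

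In each game, the strategy maximizes the probability that $e^*$ wins if $e^*$ takes part, and otherwise the probability that the higher class wins. By the monotonicity just shown, no change of the actions in a single round improves the result. So the strategy satisfies the Bellman equations and is optimal. It is non-adaptive, so its value is obtained by computing the law of the winner at each vertex from the bottom up.
\end{proof}

\subsection{Non-Adaptive Strategies}

\begin{theorem}\label{thm:fptas}
Fix a finite set $\Sigma$ of strengths. Given a balanced instance with strengths in $\Sigma$ and $\varepsilon>0$, one can compute in time $(n/\varepsilon)^{O(1)}$ a non-adaptive strategy whose winning probability is at least $1-\varepsilon$ times the non-adaptive optimum.
\end{theorem}
\begin{proof}
The \emph{class} of a player is its strength together with its membership status, and $e^*$ forms a class of its own. There are $c\le2|\Sigma|+1$ classes. Each pair of players can meet at only one vertex, so a non-adaptive strategy is a choice of a rule for every vertex. Call a rule \emph{simple} if the action depends only on the classes of the two participants.

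Some optimal strategy uses only simple rules. To see this, process the vertices from the top down. Suppose the rules at the proper ancestors of $v$ are simple. Disjoint subtrees are independent, so the chance that $e^*$ takes the title, given the results in the subtree of $v$, depends only on the class of the winner at $v$. Hence a best action at $v$ depends only on the two classes.

We now use dynamic programming with trimming, in the manner of~\cite{IK}. At each vertex, we store a list of achievable laws of the winner's class, each with a strategy that achieves it. The list is formed by combining every pair of laws from the children with each of the constantly many simple rules. We then keep one law from each cell of a grid of side $\eta$ in $[0,1]^c$.

For a fixed rule, the law of the winner is $1$-Lipschitz in each of the two input laws in the $\ell_1$ norm. So the errors add up over the games, and the list at the root contains a law within $nc\eta$ of an optimal one. Let $p_0>0$ be the smallest winning probability between strengths in $\Sigma$. Honest play shows that the optimum is at least $p_0^{\log n}=n^{-O(1)}$. It therefore suffices to take $\eta=\varepsilon p_0^{\log n}/(nc)$. The lists then have size $(n/\varepsilon)^{O(1)}$.
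\end{proof}

\section{Conclusion}

The hardness of adaptive manipulation survives both approximation and the restriction to Elo ratings. Approximating the optimum in a balanced tournament is equivalent to deciding an Arthur--Merlin game with logarithmically many rounds. This equivalence starts at exactly three ratings, where the non-adaptive problem is still easy to approximate. These are worst-case results, and they use large coalitions. We close with some questions.

\begin{itemize}
\item Is a constant gap hard with a fixed number of ratings? Theorem~\ref{thm:three} has an inverse-polynomial gap, and Theorem~\ref{thm:const} uses $O(\log n)$ ratings. An approximation scheme whose exponent depends on the error is not ruled out for a fixed set of ratings.
\item Is the exact problem with three ratings hard for the polynomial hierarchy, as it is for arbitrary probabilities~\cite{CMZ}?
\item Is nearly optimal manipulation still hard with high probability when the seeding is drawn uniformly at random?
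\end{itemize}

\end{document}
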